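# Rounding Hotelling–Downs equilibria by a symmetry of the game

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bhaskar and Pyne proved that if the Hotelling–Downs game with $m$ candidates and voters at integer points has a pure equilibrium, then it has one whose positions are multiples of $2^{-m}$ within $2m/2^m$ of an integer. We give a half-page proof, by constructing one bijection of the line that changes no vote in any profile. The proof allows any denominator larger than $m$, and it applies whether or not candidates may share a position. When they may, a second short argument shows that denominator $2$ suffices. We also give self-contained derivations of Bhaskar and Pyne's three algorithmic results.

## 1. The problem and the results

Voters are distributed on $[0,R]$ according to a finite measure. Each of $m$ candidates chooses a position $s_i\in[0,R]$. Each voter divides her weight equally among the candidates nearest to her. The payoff $u_i(s)$ is the total weight that candidate $i$ receives.

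There are two conventions.

* In the **distinct game**, no candidate may stand at, or deviate to, another candidate's position.
* In the **shared game**, there is no such restriction.

A profile is an **$\varepsilon$-equilibrium** if no legal unilateral deviation gains more than $\varepsilon$. An **equilibrium** is a $0$-equilibrium. An instance is **integral** if $R$ is a positive integer and the voters lie at $n$ integer points.

### What was known

The main structural result of Bhaskar and Pyne [1, Theorems 3, 4 and 8] is the following.

**Theorem (Bhaskar–Pyne).** *Under either convention, if an integral instance has an equilibrium, then it has one with all positions in*
$$
\chi=\left\{x\pm \frac{k}{2^m}\;:\;x\in\{0,\dots,R\},\ k\in\{0,\dots,2m\}\right\}\cap[0,R].
$$

They deduce that existence of an equilibrium is decidable in pseudopolynomial time, namely $O(m|\chi|^{16}n^2)$ for the distinct game. They also give algorithms for finite sets of candidate positions and for voters with a bounded density.

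Theirs is the only previous proof of the structural theorem that I know of. It moves candidates one or two at a time. A case analysis shows that a move preserves equilibrium if it crosses no voter and no single or double reflection of certain neighbouring candidates. Three shifting procedures then bring the candidates into $\chi$. The analysis uses about twenty lemmas and claims, and the shared game is treated separately.

### What is new

The main contribution is a short, direct proof of the following stronger statement.

**Theorem 1.** *Take an integral instance under either convention, an integer $N>m$, and $\varepsilon\ge0$. For every $\varepsilon$-equilibrium there is an $\varepsilon$-equilibrium in which every voter votes as before, and every position is either an integer or of the form*
$$
2z\pm k/N\qquad(z\in\mathbb Z,\ k\in\{1,\dots,m\}).
$$

Taking $N=2^m$ and $\varepsilon=0$ gives the Bhaskar–Pyne theorem. Taking $N=m+1$ lowers the denominator from exponential to linear.

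Section 2 contains the whole proof and uses no other result. The remaining sections are supplements. Section 3 proves a further strengthening for the shared game.

**Theorem 2.** *Take an equilibrium of an integral instance of the shared game. Replacing every non-integer position $s_i$ by $\lfloor s_i\rfloor+\frac12$ gives an equilibrium with the same payoffs.*

Section 4 derives the algorithmic theorems of [1], with a better running time for integral instances. Section 5 explains how the vanishing separation parameter $\delta$ of [1] relates to the distinct game.

**Credit.** The relevance of the reflections $x\mapsto 2p-x$ was observed in [1]. The principle that only integer parts and the order of fractional parts matter is familiar from the clock regions of Alur and Dill [2]. Its formulation through increasing bijections of the line is also known in that subject [3]. The proof below adapts this principle from translations to reflections.

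## 2. Proof of Theorem 1

Let $s$ be an $\varepsilon$-equilibrium. Every real number can be written as $2z\pm t$ with $z\in\mathbb Z$ and $t\in[0,1]$, where $t$ is its distance to the nearest even integer. Let $t_1<\dots<t_r$ be the values of $t$ in $(0,1)$ that occur among $s_1,\dots,s_m$.

Since $r\le m<N$, there is an increasing bijection $g:[0,1]\to[0,1]$ with $g(t_k)=k/N$ for all $k$, for example a piecewise linear one. Define
$$
\varphi(2z\pm t)=2z\pm g(t).
$$
The representation $2z\pm t$ is ambiguous only at integers, and there either choice gives $\varphi(x)=x$. The map $\varphi$ sends each interval between consecutive integers increasingly onto itself. So it is an increasing bijection of $\mathbb R$, and also of $[0,R]$. Directly from the definition,
$$
\varphi(2p-x)=2p-\varphi(x)\qquad(p\in\mathbb Z,\ x\in\mathbb R). \tag{1}
$$

A voter at $p\in\mathbb Z$ compares two positions $x$ and $y$ by the sign (positive, zero or negative) of
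$$
(y-p)^2-(x-p)^2=(y-x)\,\bigl(y-(2p-x)\bigr). \tag{2}
$$
Replace $x,y$ by $\varphi(x),\varphi(y)$. By (1), the two factors become $\varphi(y)-\varphi(x)$ and $\varphi(y)-\varphi(2p-x)$. Since $\varphi$ is strictly increasing, both keep their signs. Hence **applying $\varphi$ to all positions of any profile changes no vote**, ties included.

Put $s'=(\varphi(s_1),\dots,\varphi(s_m))$. Its positions have the required form, they are distinct if those of $s$ are, and every voter votes as in $s$. If $y$ is a legal deviation for candidate $i$ from $s'$, then $\varphi^{-1}(y)$ is a legal deviation for her from $s$. Therefore
$$
u_i(y,s'_{-i})=u_i\bigl(\varphi^{-1}(y),s_{-i}\bigr)\le u_i(s)+\varepsilon=u_i(s')+\varepsilon .
$$
So $s'$ is an $\varepsilon$-equilibrium. $\qquad\blacksquare$

No analysis of barriers is needed because $\varphi$ moves all possible deviations along with the candidates.

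## 3. Proof of Theorem 2

Let $s$ be the equilibrium and $s^*$ the rounded profile. It suffices to prove
$$
u_i(y,s^*_{-i})\le u_i(s)\qquad\text{for all } i \text{ and all } y\in[0,R]. \tag{3}
$$
Indeed, taking $y=s_i^*$ gives $u_i(s^*)\le u_i(s)$ for every $i$. In both profiles the payoffs sum to the total voter weight, so $u_i(s^*)=u_i(s)$ for every $i$. Then (3) says that $s^*$ is an equilibrium. (This use of the payoff sum is familiar from the theory of discontinuous games; compare [4].)

By (2), the share that $y$ receives from a voter at $p$ is determined by where each opponent lies relative to the two points $y$ and $2p-y$. We prove (3) in three cases.

*Case 1: $y$ is an integer.* The numbers $s_j$ and $s_j^*$ compare in the same way with every integer. Hence $u_i(y,s^*_{-i})=u_i(y,s_{-i})\le u_i(s)$.

*Case 2: $y=k\pm t$ with $k\in\mathbb Z$ and $0<t<\frac12$.* Choose $\eta\in(0,\frac12)$ smaller than the distance from every non-integer $s_j$ to $\mathbb Z$. Put $y'=k\pm\eta$, with the same sign as in $y$, so that $y'\in[0,R]$. For every integer $z$ and either sign, $s_j^*$ compares with $z\pm t$ exactly as $s_j$ compares with $z\pm\eta$. Hence $u_i(y,s^*_{-i})=u_i(y',s_{-i})\le u_i(s)$.

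*Case 3: $y\in\mathbb Z+\frac12$.* In the profile $(y,s^*_{-i})$, all distances from voters to candidates are multiples of $\frac12$. So a voter won outright at $y$ is won outright at both points $y\pm\frac14$. A voter shared at $y$ contributes at most half her weight, and is won outright at whichever of $y\pm\frac14$ is nearer to her. Thus
$$
u_i(y,s^*_{-i})\le\tfrac12\,u_i(y-\tfrac14,s^*_{-i})+\tfrac12\,u_i(y+\tfrac14,s^*_{-i})\le u_i(s),
$$
where the last step is Case 2. $\qquad\blacksquare$

In the distinct game no constant denominator can work, simply for lack of room. With $R=1$ and voters at $0$ and $1$, every profile occupying both endpoints is an equilibrium. Fitting $m$ candidates into $[0,1]$ requires a common denominator of at least $m-1$.

## 4. The algorithmic consequences

As in [1], a general voter distribution is accessed by querying the mass of an interval, with unit-cost real arithmetic. For integral instances with integer weights, all numbers below are rationals of polynomial bit length.

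**Theorem 3.** *The following hold under either convention.*

**(a)** *Suppose positions and deviations are restricted to a finite set $C$, and let $\varepsilon\ge0$. One can find an $\varepsilon$-equilibrium, or report that none exists, in time $\operatorname{poly}(m,|C|)$.*

**(b)** *For an integral instance, one can find an equilibrium or report that none exists. This takes $O(m(mR)^6)$ arithmetic operations in the distinct game and $O(m(mR)^8)$ in the shared game.*

**(c)** *Suppose the voters have a density bounded by $M$, and let $\varepsilon\ge0$ and $\gamma>0$. If an $\varepsilon$-equilibrium exists, one can find an $(\varepsilon+\gamma)$-equilibrium in time $\operatorname{poly}(m,MR/\gamma)$.*

Part (a) gives Theorems 1 and 2 of [1], and part (b) improves its Theorem 5. Part (c) with $\gamma=3\varepsilon$ gives its Theorems 7 and 9.

All three parts follow from one dynamic program. The separation of local from global deviations in it is due to [1]. We use a single threshold and treat both conventions together.

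Call a profile **$(D,\varepsilon)$-stable** if no legal deviation to a point of $D$ gains more than $\varepsilon$.

**Lemma 4.** *Let $C\subseteq D\subseteq[0,R]$ be finite. One can find a $(D,\varepsilon)$-stable profile with positions in $C$, or report that none exists, using $O(K^w|D|)$ payoff evaluations and $O(mK^{w+3})$ further operations. Here $(K,w)=(|C|,3)$ in the distinct game and $(K,w)=(m|C|,5)$ in the shared game.*

*Proof.* Let $U(y\mid T)$ be the payoff of a candidate at $y$ against a multiset $T$ of opponents. We use two facts.

* Removing an opponent cannot decrease $U(y\mid T)$.
* $U(y\mid T)$ depends only on the opponents at $y$ and at the nearest occupied position on each side of $y$. Indeed, a voter who weakly prefers a more remote opponent to $y$ strictly prefers the intervening opponent to $y$.

In particular, a payoff evaluation needs only $O(1)$ mass queries.

Regard a profile as a multiset $S$ with occupied positions $x_1<\dots<x_k$. A *site* is a position together with its multiplicity, so there are $K$ possible sites. Pad the sequence of sites with empty dummy sites at $-\infty$ and $+\infty$. Write $S-x_j$ for $S$ with one copy of $x_j$ removed.

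Let $Y_j=D\cap[x_{j-1},x_{j+1}]$, with occupied positions omitted in the distinct game. Define
$$
v_j=U(x_j\mid S-x_j),\qquad b_j=\max_{y\in Y_j}U(y\mid S-x_j),\qquad e_j=\max_{y\in Y_j}U(y\mid S),
$$
where an empty maximum is $-\infty$. These are the payoff of a candidate at $x_j$, her best payoff from a nearby deviation, and the best payoff of a nearby new entrant.

We claim that $S$ is $(D,\varepsilon)$-stable if and only if, for some $\theta$,
$$
b_j\le v_j+\varepsilon\quad\text{and}\quad e_j-\varepsilon\le\theta\le v_j\qquad\text{for all }j. \tag{4}
$$

Suppose $S$ is stable, and take $\theta=\min_j v_j$. Only $e_j\le\theta+\varepsilon$ needs comment. It holds because a poorest candidate, by moving to $y$, would earn at least what an entrant earns there.

Conversely, assume (4). A deviation from $x_j$ within $[x_{j-1},x_{j+1}]$ is covered by $b_j\le v_j+\varepsilon$. A legal deviation to a point $y\in D$ outside that interval lies in some $Y_l$. By the second fact it earns
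$$
U(y\mid S-x_j)=U(y\mid S)\le e_l\le\theta+\varepsilon\le v_j+\varepsilon.
$$
This proves the claim.

By the second fact, $v_j$ depends on three consecutive sites, so only $O(K^3)$ values of $\theta$ need be tried. Likewise $(v_j,b_j,e_j)$ depends only on the *window* of $w$ consecutive sites centred at $x_j$. Three sites suffice in the distinct game because there $Y_j$ omits $x_{j-1}$ and $x_{j+1}$. Precompute these triples for all $O(K^w)$ windows.

For each $\theta$, build a directed graph whose vertices are lists of $w-1$ sites together with a counter $c\in\{0,\dots,m\}$. Each window $(a_1,\dots,a_w)$ that satisfies the inequalities in (4), and whose middle site has multiplicity $\lambda\ge1$, contributes the arcs
$$
(a_1,\dots,a_{w-1};\,c)\longrightarrow(a_2,\dots,a_w;\,c+\lambda)\qquad(0\le c\le m-\lambda).
$$
A start vertex has counter $0$ and dummies at $-\infty$ as the first half of its list. An end vertex has counter $m$ and dummies at $+\infty$ as the second half of its list. Paths from a start vertex to an end vertex correspond exactly to profiles satisfying (4). Each of the $O(K^3)$ graphs can be searched in $O(mK^w)$ steps. $\qquad\blacksquare$

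*Proof of Theorem 3.*

**(a)** Apply Lemma 4 with $D=C$.

**(b)** Let $N=m+1$ in the distinct game and $N=2$ in the shared game. Put
$$
C=\tfrac1N\mathbb Z\cap[0,R],\qquad D=\tfrac1{2N}\mathbb Z\cap[0,R].
$$
By Theorems 1 and 2, if an equilibrium exists, then one exists with positions in $C$.

Fix opponents at positions $s_j\in C$. By (2), a deviator's payoff can change only at the points $s_j$ and $2p-s_j$, all of which are multiples of $1/N$. The payoff is therefore constant on each open interval between consecutive points of $C$, and $D$ meets every such interval. So a profile in $C$ is an equilibrium exactly when it is $(D,0)$-stable.

Apply Lemma 4. Under either convention, $K$ and $|D|$ are $O(mR)$, and a payoff evaluation costs $O(n)=O(R)$ operations. The stated bounds follow. (Theorem 1 alone already gives time $\operatorname{poly}(m,R)$ under both conventions.)

**(c)** Put $h=R/\lceil 6MR/\gamma\rceil$, so that $6Mh\le\gamma$. We use one observation. If each position in a profile moves by at most $h$, with order and coincidences preserved, then each payoff changes by at most $2Mh$. This holds because each midpoint between neighbouring occupied positions moves by at most $h$.

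Let $C$ and $D$ be the sets of multiples of $h/(m+1)$ and of $h/(2m+2)$ in $[0,R]$. There are $m$ points of $C$ strictly between consecutive multiples of $h$. So, given an $\varepsilon$-equilibrium $s$, there is an increasing bijection $\varphi$ of $[0,R]$ that fixes the multiples of $h$ and sends every $s_i$ into $C$. By the observation, $\varphi$ changes each payoff in every profile by at most $2Mh$. Pulling deviations back through $\varphi$, as in Section 2, shows that $\varphi(s)$ is an $(\varepsilon+4Mh)$-equilibrium.

Lemma 4 therefore finds a $(D,\varepsilon+4Mh)$-stable profile in $C$. A deviation from it to $y\notin C$ can be replaced by a deviation to the point of $D$ lying strictly between the same two consecutive points of $C$. This loses at most $2Mh$. The profile found is thus an $(\varepsilon+6Mh)$-equilibrium. $\qquad\blacksquare$

## 5. The separation parameter

The preliminaries of [1] require distinct candidates to be at least $\delta$ apart, with $\delta$ regarded as tending to zero. Section 3 of [1] formulates the structural theorem simply for distinct points, as we have done. The two formulations agree in the following sense: a given profile is an equilibrium under $\delta$-separation for all sufficiently small $\delta$ if and only if it is an equilibrium of the distinct game. The equilibria of the distinct game produced by Theorem 1 are valid for every $\delta\le1/N$.

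This limiting interpretation is needed, because the structural theorem would be false for a fixed small $\delta>0$. Take $m=4$, $R=12$, $0<\delta\le 1/32$, and voter weights $2,4,2,4,1,4$ at $0,1,2,10,11,12$.

*There is an equilibrium under $\delta$-separation.* The positions $1\pm\delta/2$ and $11\pm\delta/2$ give every candidate at least $4$. A candidate moving to a new permitted position gets nothing from $1$ or $11$. She attracts at most one of the other four locations: opponents separate $0$ from $2$ and $10$ from $12$, and both $2$ and $10$ have an opponent within distance $2$. So she earns at most $4$.

*The distinct game has no equilibrium.* In an equilibrium no vote is split, since otherwise the left candidate at the leftmost split would gain by moving slightly right. So the candidates receive consecutive blocks of voters, and at most three blocks have weight at least $4$. Some candidate then earns less than $4$, which forces $1$, $10$ and $12$ to be occupied. If the fourth candidate lies in $(10,12)$, she earns at most $1$ and would move to $0$. Otherwise the vote at $11$ is split.

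By the argument for Theorem 3(b), a $\delta$-separated equilibrium on multiples of $1/16$ would be an equilibrium of the distinct game. So there is none in $\chi$.

The approximate result is not sensitive to this point. Suppose the density is at most $M$. A deviation forbidden by $\delta$-separation either lies in a gap of length less than $2\delta$, or can be moved by at most $\delta$ within its gap to a permitted position. Hence a $\delta$-separated $\varepsilon$-equilibrium is an $(\varepsilon+2M\delta)$-equilibrium of the distinct game. If $2M\delta\le\varepsilon$, Theorem 3(c) with both parameters equal to $2\varepsilon$ finds a $4\varepsilon$-equilibrium. This profile is $\delta$-separated whenever $\delta$ is at most the spacing of the grid $C$.
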